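\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\uM}{\underline M}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\rb}{\rho_{\mathrm b}}
\newcommand{\rc}{\rho_{\mathrm c}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title{The second eigenvalue of the sum of a random permutation\\ and a bistochastic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a uniform random permutation matrix and $Q$ any deterministic bistochastic matrix. We determine the modulus of the second eigenvalue of $M+Q$ up to an error that vanishes in probability. It is the larger of a deterministic radius, given by the entrywise $\ell^s$ norms of the resolvent of $Q$ for $1\le s\le2$, and a random radius created by cycles. No sparsity or homogeneity is assumed, and the answer can lie strictly below the free probability prediction. We also show that Timhadjelt's upper bound holds with its first term alone, with a polynomially small error and without sparsity. This proves the conjecture stated in that work.
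\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notations and conventions}
Let $J=\one\one^\top$ be the all-ones matrix and $P=I-J/N$. The matrix $M$ is a uniform $N\times N$ permutation matrix and $\uM=MP$. For an $N\times N$ matrix $B$ we write $\|B\|$ for the operator norm, $\|B\|_\HS^2=\Tr BB^*$, $\varrho(B)$ for the spectral radius, and
\[
|B|_s=\Big(\frac1N\sum_{x,y}|B_{xy}|^s\Big)^{1/s},\qquad |B|_\infty=\max_{x,y}|B_{xy}|.
\]
Eigenvalues are ordered by decreasing modulus. The sets $\{|z|\ge r\}$ contain $\infty$. Constants $C$ may change from line to line, $N$ is large, and w.h.p.\ means with probability tending to one.

\subsection{Model}
We consider deterministic matrices $Q=Q_N$ such that
\begin{itemize}
\item[(H)] $Q$ has nonnegative entries, and all its row and column sums equal some $\delta\le K$, where $K\ge1$ does not depend on $N$.
\end{itemize}
We set $A=M+Q$, $Q_\perp=QP$ and $A_\perp=AP$, so that $|\lambda_2|:=|\lambda_2(A)|=\varrho(A_\perp)$. Convex combinations of $M$ and $Q$ reduce to this model by scaling. Our results involve the resolvents
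\[
R(z)=P(z-Q_\perp)^{-1},\qquad R^+(z)=(z-Q)^{-1}=R(z)+\frac{J}{N(z-\delta)} .
\]
For $z>\delta$ the entries of $R^+(z)$ are nonnegative and nonincreasing in $z$. The \emph{bulk radius} and the \emph{cycle radius} are
\begin{align*}
\rb&=\inf\Big\{z>\delta:\ \min_{1\le s\le2}|R^+(z)|_s\le1\Big\},\\
\rc&=\sup\Big\{z>\delta:\ \prod_{i=1}^k(R^+(z)M)_{x_ix_{i+1}}\ge1\text{ for some $k$ and distinct }x_1,\dots,x_k\Big\},
\end{align*}
where $x_{k+1}=x_1$ and $\sup\emptyset=0$. Only $\rc$ is random.

\subsection{Graph expansion and free probability}
The ratio $|\lambda_2|/(1+\delta)$ is the asymptotic mixing rate of the Markov chain obtained by adding the random edges of $M$ to the graph of $Q$. Timhadjelt \cite{T} compared $A$ with a sum $u+q$ of operators on a random quasi-tree, free with amalgamation over the diagonal. Put $\mathrm N_n=\|(u+q)^n\|^{1/n}$. Assume (H), and that rows and columns of $Q$ have at most $d=\exp(o(\ln^\alpha N))$ nonzero entries, with $d\ge2$ and $\alpha<1$. The main theorem of \cite{T} states that for every $c<1$, with probability at least $1-N^{-c}$,
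\begin{equation}\label{old}
|\lambda_2|\le\Big(1+\frac{C\ln d}{\ln^\alpha N}\Big)\max\{\mathrm N_n,\ 2\kappa(Q),\ \delta,\ 2\|Q_\perp\|\}.
\end{equation}
Here $\kappa(Q)$ measures the entries of the powers of $Q$. It is conjectured in \cite[Section 3]{T} that $\delta$ can be removed.

Upper bounds of this kind were obtained earlier for $MQ$ in \cite{BQZ}, and for polynomials in independent permutations in \cite{BC}. Sharp lower bounds are more recent. They are known for random regular digraphs \cite{HH}, directed Erd\H os--R\'enyi graphs \cite{CZ} and directed configuration models \cite{BZ}. In \cite{BZ}, Bordenave and Zhu ask for the lower bound in the present model. For a Haar unitary free from $Q$, the computation of Biane and Lehner \cite{BL} places the spectral edge on the curve $|R(z)|_2=1$. The following special case of our results shows how this prediction has to be corrected.

\begin{thm}
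For every sequence of bistochastic matrices $Q$, $|\lambda_2(M+Q)|-\max(\rb,\rc)$ tends to $0$ in probability.
\end{thm}

\section{Main results}
\subsection{A quantitative upper bound}
In this subsection (H) is not needed: $Q$ is any complex matrix whose row and column sums are all equal.

\begin{thm}\label{thm:upper}
For every $0<c<1$ there is $a>0$ such that the following holds for $N$ large. Let $\rho>\varrho(Q_\perp)$ and assume that $|R(z)|_2\le1$, $|R(z)|_\infty\le1$ and $\|R(z)\|\le N^a$ on $|z|=\rho$. Then
\[
\PP\big(\varrho(A_\perp)\ge(1+N^{-a})\rho\big)\le N^{-c}.
\]
\end{thm}

\begin{cor}\label{cor}
For every $0<c<1$ there is $a'>0$ such that, if $\|Q_\perp\|\le K$ and $n$ is fixed, then for $N$ large
\[
\PP\big(\varrho(A_\perp)\ge(1+N^{-a'})\mathrm N_n\big)\le N^{-c}.
\]
\end{cor}

Thus the last three terms in \eqref{old} and the sparsity assumption can all be dropped. In particular the conjecture of \cite{T} holds.

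\subsection{Exact asymptotics}
\begin{thm}\label{thm:exact}
Under (H), $\max(\delta,|\lambda_2|)=\max(\rb,\rc)+o_\PP(1)$. If $\delta\le1$, then $|\lambda_2|=\max(\rb,\rc)+o_\PP(1)$.
\end{thm}

The next theorem also applies below $\delta$. It identifies the best bound that holds with high probability. We fix $r_0>0$ such that
\begin{equation}\label{r0}
\|Q_\perp^k\|\le Cr_0^k\qquad\text{for all $k$ and all large $N$}.
\end{equation}
Any $r_0\ge\sup_N\|Q_\perp\|$ will do.

\begin{thm}\label{thm:opt}
Assume (H) and \eqref{r0}, and fix $\rho>r_0$. Then $|\lambda_2|\le\rho+o_\PP(1)$ if and only if
\begin{itemize}
\item[(i)] $\limsup|R(\rho)|_2\le1$, and
\item[(ii)] for each $\varepsilon>0$, only $o(N)$ entries of $R(\rho)$ exceed $1+\varepsilon$.
\end{itemize}
If (ii) holds and $|R(\rho)|_2\to1$, then $|\lambda_2|\to\rho$ in probability.
\end{thm}

\section{Remaining questions}
For $\delta\le1$ the first order of $|\lambda_2|$ is completely determined. For $\delta>1$, Theorem \ref{thm:opt} locates the top of the limiting law of $|\lambda_2|$ whenever it exceeds $r_0$. Apart from the last case of that theorem, we do not determine the whole law on $[r_0,\delta]$, and we say nothing below $r_0$. Our lower bounds come with no rate, and they do not give the limit of the empirical spectral measure.

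\section{Some applications}
\subsection{Convex combinations}
Let $Q$ be bistochastic. The matrix $(1-t)M+tQ$ is $1-t$ times our model with $\delta=t/(1-t)$. Theorem \ref{thm:exact} therefore gives its spectral gap, up to $o_\PP(1)$, for every $Q$ and every $t\le1/2$.

\subsection{Perfect matchings}
If all rows of $R(\rho)$ have asymptotically the same norm, then (i) implies (ii). For a perfect matching $Q$ we have $|R(\rho)|_2^2\to\frac12((\rho-1)^{-2}+(\rho+1)^{-2})$, and hence $|\lambda_2|\to\sqrt3$ in probability. This value was observed numerically in \cite{T}, where \eqref{old} only gives $2$. With probability $(1+o(1))/N$, $M$ preserves a pair of the matching, and then $|\lambda_2|=2$. So Theorem \ref{thm:upper} fails for $c>1$.

\subsection{Ramanujan graphs}
Let $Q$ be the adjacency matrix of a connected non-bipartite $d$-regular Ramanujan graph, with $d\ge3$ fixed and girth tending to infinity. Take $r_0=2\sqrt{d-1}$. At $z=y+(d-1)/y$ the diagonal Green function of the regular tree is $y/(y^2-1)$, and minus its $z$-derivative is the limit of the squared row norms of $R(z)$. Thus $|\lambda_2|\to y+(d-1)/y$ in probability, where $y>\sqrt{d-1}$ solves $y^2(y^2+1)=(y^2-1)^2(y^2-d+1)$.

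\subsection{An inhomogeneous example}
Let $Q=I_{N/2}\oplus\frac2NJ_{N/2}$. For $s>1$, $|R^+(z)|_s^s\to\frac12((z-1)^{-s}+z^{-s})$. At $z=1+1/\sqrt2$ this convex function of $s$ has value $1$ and positive slope at $s=1$. Hence $\rb\to1+1/\sqrt2\approx1.71$, while the free prediction is about $1.77$. The function is smaller than $1$ at some $s<1$, so the limiting Poisson process of Section \ref{sec:limit} has finitely many cycles of weight at least $1$ on average. The limiting law of $|\lambda_2|$ therefore has an atom at $1+1/\sqrt2$. It has another at $2$, due to fixed points of $M$.

\section{Overview of the proofs}
For $|z|>\varrho(Q_\perp)$, the eigenvalues of $A_\perp$ are the zeros of
\[
f(z)=\frac{\det(z-A_\perp)}{\det(z-Q_\perp)}=\det(I-R(z)\uM).
\]
The idea of studying a characteristic polynomial outside the bulk is taken from \cite{BCG}, and its Poisson version from \cite{C,CLZ}. In Section \ref{sec:perm} we bound $f$ in $L^2$ using the irreducibility of exterior powers. This irreducibility was used for expected characteristic polynomials in \cite{HPS}; see \cite{FK} for the Haar unitary analogue of the bound. Interpolation then gives $L^s$ bounds. The resulting minimum over $s$ parallels the freezing of directed polymers on trees \cite{DS}.

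In Section \ref{sec:mart} we reveal $M$ entry by entry and approximate $f$ by a function with no zero. This proves Theorem \ref{thm:upper}. Section \ref{sec:limit} identifies the eigenvalues outside the bulk with short cycles.

Section \ref{sec:lower} contains the lower bound. As in \cite{BZ} it starts from $|\Tr A_\perp^k|\le N|\lambda_2|^k$, and as in \cite{HH} we perturb $M$ by transpositions. For $k=O(\ln N)$ these traces are almost polynomials of bounded degree in $N^{1-\gamma}$ random transpositions. If they are small with positive probability, noise stability makes all their discrete derivatives small. We then exhibit derivatives that are too large. Section \ref{sec:end} collects the results.

\section{Computations on random permutations}\label{sec:perm}
Write $\det(I-B\uM)=\sum_k(-1)^kD_k(B)$, where $D_k(B)=\Tr\Lambda^k(B\uM)$.

\begin{lem}\label{lem:mom}
For every complex matrix $B$, the variables $D_k(B)$, $k\ge0$, are orthogonal, and
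\[
\E|D_k(B)|^2\le\Big(\frac{\|B\|_\HS^2}{N-1}\Big)^k,\qquad
\|D_k(B)\|_{L^s}\le(k+1)\Big(\frac N{N-1}|B|_s\Big)^k\quad(1\le s\le2).
\]
\end{lem}
\begin{proof}
The representations $\Lambda^k\one^\perp$, $0\le k<N$, of the symmetric group are irreducible and pairwise inequivalent. Schur's relations give the orthogonality and $\E|D_k|^2=\|\Lambda^k(PBP)\|_\HS^2/\binom{N-1}k$. The numerator is the $k$-th elementary symmetric function of the squared singular values, so Maclaurin's inequality gives the first bound.

Next, $D_k=\Tr(\Lambda^kP\,\Lambda^kB\,\Lambda^kM)$. Each entry of $\Lambda^kM$ has mean modulus $1/\binom Nk$. The columns of $\Lambda^kP$ have $\ell^1$ norm $1-k/N+k(N-k)/N\le k+1$. The row of $\Lambda^kB$ indexed by a set $I$ has $\ell^1$ norm at most $\prod_{x\in I}\sum_y|B_{xy}|$. Maclaurin's inequality gives $\E|D_k|\le(k+1)|B|_1^k$.

Finally let $|B|_s=1$, and let $B^\zeta$ have the phases of $B$ multiplied by $|B_{xy}|^{s(1-\zeta/2)}$. Then $|B^\zeta|_1=1$ on $\Re\zeta=0$ and $|B^\zeta|_2=1$ on $\Re\zeta=1$. The three lines theorem for $L^p$ spaces, applied to $D_k(B^\zeta)$ at $\zeta=2-2/s$, concludes.
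\end{proof}

In particular,
\begin{equation}\label{L2}
\E|\det(I-B\uM)-1|^2\le\frac{\beta}{1-\beta}\qquad\text{if }\beta:=\frac{\|B\|_\HS^2}{N-1}<1 .
\end{equation}
Moreover, by Cauchy's estimate, $B\mapsto D_k(B)\in L^2$ is Lipschitz on $|\cdot|_2$-bounded sets, uniformly in $N$. We set
\[
G(z)=P(z-A_\perp)^{-1}M=\sum_{k\ge0}A^kPM\,z^{-k-1}.
\]

\begin{lem}\label{lem:res}
If $1\le s\le2$ and $|R(z)|_s\le\sigma<1$, then $\E|f(z)|^s+\E|f(z)G(z)|_s^s\le C(\sigma)$.
\end{lem}
\begin{proof}
Let $H=\uM(I-R\uM)^{-1}=\uM+MG$. We have $\det(I-(R+te_ye_x^\top)\uM)=f\cdot(1-tH_{xy})$. Lemma \ref{lem:mom} with $t=0$ and $t=\frac12(1-\sigma)N^{1/s}$ gives $\E|f|^s\le C$ and $\E|fH_{xy}|^s\le C/N$. It remains to note that $|\uM|_s\le2$.
\end{proof}

\begin{lem}\label{lem:closed}
If $Y_1,\dots,Y_k$ are deterministic bistochastic matrices and $k\le N/2$, then $\E\Tr(MY_1\cdots MY_k)\le2k^2$.
\end{lem}
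\begin{proof}
Run the walk with transitions $MY_1,\dots,MY_k$ from a given vertex, revealing rows of $M$ when needed. Until a position repeats, each new position has conditional law at most $2/N$. So a repetition has probability at most $2k^2/N$.
\end{proof}

\section{Martingale method and proof of Theorem \ref{thm:upper}}\label{sec:mart}
Put $\kappa=N^{(1-c)/31}$, $\epsilon=N^{-a}$ and $\eta=\epsilon/12$. We take $a=a(c)$ so small that every factor $\epsilon^{-C}$ below is at most $\sqrt\kappa$. Let $\TT=\{|z|=(1+\epsilon/2)\rho\}$. The maximum principle for $zR(z)$ and Cauchy's estimate give, on $\TT$,
\[
|R|_2\vee|R|_\infty\le1-4\eta,\qquad\|R\|\le1/\epsilon,\qquad|zR'|_2\le C/\epsilon .
\]

\subsection{Revealing the permutation}
We reveal the nonzero entries of $M$ in uniformly random order. After $t$ steps, the remaining matrix $M_t$ is a uniform permutation matrix of size $m=N-t$, and the next entry $(x,y)$ is uniform among its $m^2$ positions. Let $\E_t$ be the conditional expectation and $\alpha=m/(m-1)$. For an $m\times m$ matrix $B$, with $P$ now of size $m$, set
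\[
\hat B=PBP,\qquad\xi(B)=\alpha\hat B_{yx},\qquad\zeta(B)_{ij}=\alpha\hat B_{ix}\hat B_{yj}.
\]
Both $\xi(B)$ and $\zeta(B)$ have mean zero given $x$, and also given $y$. By \emph{minor} we mean the deletion of row $y$ and column $x$. Padding with zeros, $\uM_t=\uM_{t+1}+\alpha Pe_x(Pe_y)^\top$. If $\xi(B)\ne1$, the rank one formula gives
\begin{equation}\label{step}
\det(I-B\uM_t)=(1-\xi(B))\det(I-B'\uM_{t+1}),\qquad B'=\text{minor of }B+\frac{\zeta(B)}{1-\xi(B)} .
\end{equation}
Here $\det(I-B\uM_t)$ and $\widehat{B'}$ depend on $B$ only through $\hat B$.

We imitate this recursion while freezing the large entries. Let $S_0=R$, and let $S_{t+1}$ be the minor of $S_t+Z_t$, where
\[
(Z_t)_{ij}=\chi_{ij}\,\zeta(S_t)_{ij},\qquad\chi_{ij}=1\Big\{\sup_\TT|(S_t)_{ij}|\le\eta\Big\}.
\]
These matrices are analytic in $z$ on $|z|>\rho$. Set
\[
v_t(z)=\frac{\|S_t(z)\|_\HS^2}{m^2},\qquad\bar v_t=\frac1{m+\eta N}+\frac{3\kappa^5}{m^{3/2}},\qquad h_t=\frac1{m^2}\sum_{i,j}\|(S_t)_{ij}\|_{H^1}^2,
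\]
where $\|g\|_{H^1}^2$ is the average of $|g|^2+|zg'|^2$ on $\TT$. By Sobolev's inequality, $v_t\le Ch_t$ on $\TT$, and at most $C\eta^{-2}m^2h_t$ entries have $\chi_{ij}=0$.

Let $t_0=N-\lceil\kappa^{20}\rceil$. Let $\tau$ be the first time at which $t=t_0$, or $\sup_\TT\|S_t\|>\kappa$, or $\sup_\TT v_t>\bar v_t$. We have $\sum_{t<t_0}\bar v_t\le C\ln(1/\epsilon)$. For $t<\tau$ we have $|\hat S_t-S_t|_\infty\le3\kappa/\sqrt m=o(\eta)$. Since $\eta+(1-3\eta)^2\le1-4\eta$, induction gives
\begin{equation}\label{entries}
|S_t|_\infty\le1-4\eta,\qquad\alpha|\hat S_t|_\infty\le1-3\eta\qquad\text{on and outside }\TT,\quad t<\tau .
\end{equation}
Therefore $F=\prod_{t<\tau}(1-\xi(S_t))$ is analytic and has no zero on or outside $\TT$.

\begin{lem}\label{lem:tau}
We have $\E h_{t\wedge\tau}\le\epsilon^{-C}/N$ and $\PP(\tau<t_0)\le\kappa/N$.
\end{lem}
\begin{proof}
All one-step estimates are on $\{t<\tau\}$, and we omit the index $t$.

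\emph{The Sobolev norm.} Expand $\sum_{i\ne y,j\ne x}\|S_{ij}+Z_{ij}\|_{H^1}^2$. The terms in $S$ have mean $(m-1)^2h$, and those in $Z$ have mean at most $C\bar vm^2h$. In the cross term write $1_{i\ne y}1_{j\ne x}=1-1_{i=y}-1_{j=x}+1_{i=y,j=x}$. The first three parts have mean zero, and the last has mean $O(h)$ by \eqref{entries}. Hence $\E_th_{t+1}\le(1+C\bar v)h$. As $h_0\le C\epsilon^{-2}/N$, this gives the first claim. The maximal inequality also gives $\PP(\max_{t\le\tau}h_t>1)\le\epsilon^{-C}/N$.

When $h\le1$, $S(z)$ is within $CN^{-4}$, in $\|\cdot\|_\HS$, of its value at the nearest of $N^{10}$ equally spaced points of $\TT$. It thus suffices to prove that for each fixed $z\in\TT$, with probability $1-O(N^{-12})$,
\begin{equation}\label{goal}
\|S_t\|\le\kappa/2\quad\text{and}\quad v_t\le\bar v_t-N^{-3/2}\qquad\text{for all }t\le\tau .
\end{equation}

\emph{The operator norm.} Fix $p\ge2$, and let $g_t$ be the average $p$-th power of the norms of the rows of $S_t$. For vectors,
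\[
\|X+Y\|^p\le\|X\|^p+p\|X\|^{p-2}\Re\langle X,Y\rangle+C_p(\|X\|^{p-2}\|Y\|^2+\|Y\|^p).
\]
Apply this to the rows $i\ne y$ of $S+Z$. The linear term has mean zero given $y$. Also $\E_t\|Z_{i\cdot}\|^2\le Cv\|\hat S_{i\cdot}\|^2$, and $\sum_i\E_t\|Z_{i\cdot}\|^p\le C_pmvg$ because $|\hat S_{ix}|^p\le|\hat S_{ix}|^2$. Thus $\E_tg_{t+1}\le(1+C_p\bar v)g$ and $\E g_{t\wedge\tau}\le\epsilon^{-C_p}$. The same holds for columns. Using these bounds with $2p$, we get $\E\|Z_t\|_\HS^p1_{t<\tau}\le\epsilon^{-C_p}$.

Pad the $Z_t$ with zeros, set $Z_t=0$ for $t\ge\tau$, and write $\|Y\|_{(p)}^p=\E\Tr|Y|^p$. The noncommutative Burkholder inequality \cite{JX} states that, for matrix martingale differences,
\[
\Big\|\sum Z_t\Big\|_{(p)}^2\le C_p\Big(\Big\|\sum\E_tZ_t^*Z_t\Big\|_{(p/2)}+\Big\|\sum\E_tZ_tZ_t^*\Big\|_{(p/2)}+\Big(\sum\|Z_t\|_{(p)}^p\Big)^{2/p}\Big).
\]
With $\Pi_i=\mathrm{diag}(\chi_{ij})_j$ we have $\E_tZ^*Z=\alpha^2m^{-2}\sum_i\|\hat S_{i\cdot}\|^2\,\Pi_i\hat S^*\hat S\Pi_i$, and similarly for $\E_tZZ^*$. Moreover $S_{t\wedge\tau}$ is a submatrix of $S_0+\sum_{t'<t}Z_{t'}$. The $(p)$-norm $\mathsf n_t$ of this last matrix therefore satisfies
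\[
\mathsf n_t^2\le(N\epsilon^{-C_p})^{2/p}+C_p\sum_{t'<t}\bar v_{t'}\mathsf n_{t'}^2 .
\]
Gronwall's lemma gives $\mathsf n_t^p\le N\epsilon^{-C_p}$. Markov's inequality with $p=p(c)$ large proves the first half of \eqref{goal}.

\emph{The Hilbert--Schmidt norm.} The first expansion, at fixed $z$, gives
\[
\E_tv_{t+1}\le v+\alpha^4v^2+Cv/m^2\le v+\bar v^2+C\kappa^4/m^3 .
\]
The increment of $v$ is $2\Re\langle S,Z\rangle/(m-1)^2+O(\kappa^4/m^2)$. We have $|\langle S,Z\rangle|\le2\kappa^3\sqrt m$. Also $\langle S,Z\rangle$ is the $(x,y)$ entry of $\alpha\hat S^\top(\chi_{ij}\overline{S_{ij}})_{ij}\hat S^\top$, so $\E_t|\langle S,Z\rangle|^2\le C\kappa^4v$. Up to time $t$, the martingale part of $v$ thus has jumps at most $C\kappa^4m^{-3/2}$ and predictable variance at most $C\kappa^8m^{-3}$. By Freedman's martingale form of Bernstein's inequality, with probability $1-Ne^{-\kappa/C}$, for all $t\le\tau$,
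\[
v_t\le v_0+\sum_{t'<t}\bar v_{t'}^2+\frac{\kappa^5}{m^{3/2}}
\le\frac{1-4\eta}N+\frac1{m+\eta N}-\frac1{(1+\eta)N}+\frac{C\kappa^5}{\eta N\sqrt m}+\frac{C\kappa^{10}}{m^2}+\frac{\kappa^5}{m^{3/2}} .
\]
As $m\ge\kappa^{20}$, this is at most $\bar v_t-\kappa^5m^{-3/2}$.
\end{proof}

\subsection{Comparison with the determinant}
\begin{lem}\label{lem:comp}
For each $z\in\TT$, $\E\big(1\wedge|f(z)/F(z)-1|^2\big)\le\kappa^{28}/N$.
\end{lem}
\begin{proof}
Let $R_0=R(z)$ and $R_{t+1}=\widehat{R_t'}$, with the notation of \eqref{step}. Put $\Delta_t=R_t-\hat S_t$ and $d_t=\|\Delta_t\|_\HS^2/m$. We stop at $\tau$, or when $d_t>\kappa^{-20}$. We also stop if the revealed entry has $\alpha|(\Delta_t)_{yx}|>\eta$. We call this a failed step and set $d_{t+1}=0$. At any other step $|\xi(R_t)|\le1-2\eta$.

We omit the index $t$. Unless the step fails, $\Delta_{t+1}$ is the centered minor of $\Delta+U_1+U_2$, where
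\[
U_1=\zeta(R)-Z,\qquad U_2=\zeta(R)\frac{\xi(R)}{1-\xi(R)}1\{\alpha|\Delta_{yx}|\le\eta\}.
\]
Let $\Delta^y$ be $\Delta$ with row $y$ set to zero. Since $U_1$ has mean zero given $y$,
\[
(m-1)\E_td_{t+1}\le(m-1)d+2\E_t\|U_1\|_\HS^2+2\E_t\|U_2\|_\HS^2+2\E_t|\langle\Delta^y,U_2\rangle| .
\]
Put $\beta=\|R\|^2\le2(\kappa^2+md)$ and $w=\|R\|_\HS^2/m^2\le2(v+d/m)$, so that $mw\le C\kappa^2$. Splitting $U_1$ into $\zeta(R)-\zeta(S)$ and the frozen entries of $\zeta(S)$ gives
\[
\E_t\|U_1\|_\HS^2\le C(m\bar v+d)d+C\eta^{-2}\kappa^4h .
\]
Next,
\begin{align*}
\E_t\|U_2\|_\HS^2&\le\frac C{\eta^2m^2}\sum_{x,y}(1\wedge|R_{yx}|^2)(\kappa^2+\|\Delta_{\cdot x}\|^2)(\kappa^2+\|\Delta_{y\cdot}\|^2)\\
&\le C\eta^{-2}(\kappa^4w+\kappa^2\beta d/m+d^2).
\end{align*}
Finally, $\langle\Delta^y,\zeta(R)\rangle=\alpha(R\Delta^*R)_{yx}-\alpha R_{yx}(R\Delta^*)_{yy}$ has $L^2$ norm at most $C\beta\sqrt{d/m}$. Hence
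\[
\E_t|\langle\Delta^y,U_2\rangle|\le C\eta^{-1}\beta\sqrt{wd/m}\le C\eta^{-1}\big(\kappa^2(w+d/m)+\kappa d^{3/2}\big).
\]
Using $d\le\kappa^{-20}$ and $m\ge\kappa^{20}$, we obtain
\[
\E_td_{t+1}\le\Big(1+C\bar v_t+\frac1{\kappa m}\Big)d_t+\frac{\kappa^6h_t}m .
\]
By Lemma \ref{lem:tau}, the stopped process $d$ has mean at most $\kappa^7/N$ at all times. It exceeds $\kappa^{-20}$ with probability at most $\kappa^{27}/N$. The sum $\Sigma=\sum_td_t/m$ over the steps attempted satisfies $\Sigma\le1$ and $\E\Sigma\le\kappa^8/N$. A failed step occurs with probability at most $C\eta^{-2}\E\Sigma$.

Let $X_t=\ln(1-\xi(R_t))-\ln(1-\xi(S_t))$ at steps attempted and not failed, and $X_t=0$ otherwise. At each attempted step,
\[
|X_t|\le C\eta^{-1}|\Delta_{yx}|,\qquad|X_t+\alpha\Delta_{yx}|\le C\eta^{-1}|\Delta_{yx}|(|\Delta_{yx}|+|\hat S_{yx}|).
\]
As $\E_t\Delta_{yx}=0$, we get $|\E_tX_t|\le C\eta^{-1}(d/m+\sqrt{\bar vd/m})$. Separating martingale and drift,
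\[
\E\Big|\sum X_t\Big|^2\le C\eta^{-2}\Big(1+\sum\bar v_t\Big)\E\Sigma\le\kappa^9/N .
\]
If we reach time $t_0$, then $f/F=e^{\sum X_t}\det(I-R_{t_0}\uM_{t_0})$. On this event $\|R_{t_0}\|_\HS^2/(m-1)\le C(mh_{t_0}+d_{t_0})$ has expectation at most $\kappa^{21}/N$. We conclude with \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $|\xi|\le1-3\eta$ we have $|1-\xi|^{-1}\le1+\Re\xi+C|\xi|^2/\eta$. So $\E|F|^{-1}\le\exp(C\eta^{-1}\sum\bar v_t)$ on $\TT$. With \eqref{L2}, the function $Y=f/F-1$ satisfies $\E|Y|^{1/2}\le e^\kappa$ there. Splitting according to whether $|Y|\le e^{16\kappa}$, Lemma \ref{lem:comp} gives $\E\ln(1+|Y|^2)\le\kappa^{30}/N$ on $\TT$.

Now $\ln(1+|Y|^2)$ is nonnegative and subharmonic outside $\TT$, and equals $\ln2$ at zeros of $f$. A zero in $|z|\ge(1+\epsilon)\rho$ forces its average on $\TT$ to be at least $\epsilon/C$. This has probability at most $\kappa^{31}/N=N^{-c}$.
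\end{proof}

\subsection{The free with amalgamation operator}
\begin{proof}[Proof of Corollary \ref{cor}]
We recall what we need from \cite[Section 6]{T}. The quasi-tree is a tree of copies of $[N]$. A matrix $B$ acts on every copy as an operator $\Pi(B)$, and $q=\Pi(Q_\perp)$. (The factor $\delta$ in $Q_\perp=Q-\delta J/N$ is omitted in the definition in \cite{T}, but is used in the computations there.) Each copy has an integer height, which the unitary $u$ raises by one. Going upwards from the root copy, $u$ sends each vertex into a new copy of its own. Along any such path, the positions of arrival are independent and uniform. Norms are taken in $L^2$ of this randomness.

Averaging over conjugations by $e^{\mathrm i\theta\cdot\mathrm{height}}$ shows that the part of an operator which raises the height by $l$ has no larger norm than the operator. So $\mathrm N_n\ge1$ and $\|Q_\perp^k\|\le\|(u+q)^k\|\le C\mathrm N_n^k$, with $C=(1+K)^n$. Let $|z|>\mathrm N_n$ and $B=(z-Q_\perp)^{-1}$. The same remark for $(z-u-q)^{-1}$ gives
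\[
\|\Pi(B)(u\Pi(B))^l\|\le C/(|z|-\mathrm N_n)\qquad\text{for all }l\ge0 .
\]
This operator maps a uniform root vertex to a vector of mean square norm $|B|_2^{2l+2}$. For any $x,y$, with positive probability it has an entry equal to $B_{xy}^{l+1}$. Letting $l\to\infty$, we get $|B|_2\vee|B|_\infty\le1$, and the maximum principle for $zB$ improves this to $\mathrm N_n/|z|$. Since $R=PB=B-J/(Nz)$, Theorem \ref{thm:upper} applies with $\rho=(1+N^{-a/2})\mathrm N_n$. Take $a'=a/3$.
\end{proof}

\section{Intermediate construction: the cycle process}\label{sec:limit}
From now on we assume (H) and \eqref{r0}. It is enough to prove our statements along a further subsequence of any given subsequence, and we extract freely. In particular $\delta\to\delta_\infty$.

Give the pair $(x,y)$ the \emph{mark} $((Q^k)_{xy})_{k\ge0}$, and let $\mathcal X=\prod_k[0,K^k]\setminus\{0\}$. Put mass $1/N$ on each nonzero mark. The set $\{q:q_k\ge\eta\}$ receives mass at most $K^k/\eta$, so we may assume that these measures converge vaguely to a measure $\nu$ on $\mathcal X$. The diagonal pairs give $\nu(q_0=1)=1$. Entries of $Q^k$ below $\eta$ contribute at most $\eta K^k$ to $|Q^k|_2^2$. Thus $\int q_k^2\,d\nu=\lim|Q^kP|_2^2\le Cr_0^{2k}$, and
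\[
w(z)=w(q,z)=\sum_kq_kz^{-k-1}
\]
converges on $|z|>r_0$, in $L^2(\nu)$ and almost everywhere.

Let $U_\eta=\{\max_{k\le1/\eta}q_k>\eta\}$, for values of $\eta$ such that $\nu(\partial U_\eta)=0$. Let $R^\eta(z)$ be obtained from $\sum_{k\le1/\eta}Q^kz^{-k-1}$ by keeping only the entries with mark in $U_\eta$. It has boundedly many nonzero entries in each row and column, and the estimates above give
\begin{equation}\label{trunc}
\lim_{\eta\to0}\limsup_N|R(z)-R^\eta(z)|_2=0 .
\end{equation}
Consequently the normalized counting measure of the entries of $R(z)$ converges vaguely on $\mathbb C\setminus\{0\}$ to the image of $\nu$ by $w(z)$, and $|R(z)|_2^2\to\int|w(z)|^2d\nu$ locally uniformly. For real $z>\delta_\infty$ the row sums of $R^+(z)$ are bounded, and therefore
\begin{equation}\label{sconv}
|R^+(z)|_s^s\to\int w(z)^sd\nu,\qquad\sup_{|z'|\ge z}|R(z')|_s\le|R^+(z)|_s+o(1)\qquad(1<s\le2).
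\end{equation}

A cycle $(x_1,\dots,x_k)$ of distinct vertices carries the marks $((Q^iM)_{x_jx_{j+1}})_{i\ge0}$, $1\le j\le k$. Let $\Xi_N$ be the point process of these cyclic sequences, when all marks are nonzero. Let $\Xi$ be the Poisson process with intensity $\nu^{\otimes k}/k$ on cyclic sequences of length $k$. For $c\in\Xi$, let $w_c(z)$ be the product of $w(q,z)$ over the marks of $c$. Set
\[
\rho_\Xi=\sup\{z>r_0:\ w_c(z)\ge1\text{ for some }c\in\Xi\}.
\]
We call $r>r_0$ \emph{subcritical}, with exponent $s\in(1,2]$, if $\limsup_N\sup_{|z|\ge r}|R(z)|_s<1$.

\begin{prop}\label{prop:out}
If $r$ is subcritical and $r'>r$, then $(\Xi_N,r'\vee|\lambda_2|)$ converges in law to $(\Xi,r'\vee\rho_\Xi)$.
\end{prop}
\begin{proof}
Consider cycles of bounded length with marks in $U_\eta$. Suppose that a union of such cycles, not all disjoint, has $v$ vertices. It uses $v$ entries of $M$, joined by more than $v$ marked pairs. The bipartite graph of these pairs has at most $v-1$ components, so there are $O(N^{v-1})$ such configurations, each of probability $O(N^{-v})$. Hence w.h.p.\ the cycles are disjoint. Counting disjoint families gives the convergence of factorial moments, and so $\Xi_N\to\Xi$.

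Let $\theta=\frac1N\one^\top R^\eta\one$. A second moment computation gives $\frac1N\one^\top(R^\eta M)^i\one=\theta^i+o_\PP(1)$. Expanding $\uM=M-J/N$, we get $\Tr(R^\eta\uM)^k=\Tr(R^\eta M)^k-\theta^k+o_\PP(1)$. W.h.p.\ every closed walk in the last trace winds around a single cycle. Traces of powers are polynomials in the $D_k$, so \eqref{trunc} and the Lipschitz property of $D_k$ allow us to let $\eta\to0$. Jointly with $\Xi_N$, for finitely many $k$ and $z$,
\begin{equation}\label{traces}
\Tr(R(z)\uM)^k\longrightarrow kY_k(z)+\sum_{c\in\Xi:\ |c|\text{ divides }k,\ |c|<k}|c|\,w_c(z)^{k/|c|}\quad\text{in law},
\end{equation}
where $Y_k$ is the compensated Poisson sum of $w_c$ over $|c|=k$.

By Fatou's lemma, $\sigma=\int w(r)^sd\nu<1$. Thus $\E\sum_cw_c(r)^s<\infty$, and $\sum_cw_c(r)^2<\infty$ almost surely. Treating $|w_c|\le1$ and $|w_c|>1$ separately gives $\E|Y_k(z)|\le\sigma^{k/2}+2\sigma^k$ on $|z|\ge r$. So
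\[
f_\infty=\exp\Big(-\sum_kY_k\Big)\prod_{c\in\Xi}(1-w_c)e^{w_c}
\]
is analytic on $|z|>r$. It remains so if $Y_k$ and $w_c$ are multiplied by $t^k$ and $t^{|c|}$, for $t$ in a disc of radius larger than $1$. By \eqref{traces}, the variables $(-1)^kD_k(R(z))$ converge to the coefficients of this power series in $t$. Lemma \ref{lem:mom} bounds their tails geometrically and gives tightness of $f$. Hence $(\Xi_N,f)\to(\Xi,f_\infty)$ in law, locally uniformly on $|z|>r$.

The zeros of $f_\infty$ are the solutions of $w_c(z)=1$. As $w_c$ has nonnegative coefficients, there is a solution of largest modulus on the positive axis. Hurwitz's theorem concludes.
\end{proof}

\section{Lower bound by switchings}\label{sec:lower}
\begin{prop}\label{prop:low}
Let $\rho>r_0$ be such that every $r>\rho$ is subcritical, and set $\varphi(s)=\int w(\rho)^sd\nu$. Assume one of the following:
\begin{itemize}
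\item[(I)] $\varphi\ge1$ on $(0,2]$, with equality at some point of $[1,2]$;
\item[(II)] $\rho>\delta_\infty$, $\varphi(1)=1$, and $\varphi(s)<1$ for some $s\in(0,1)$.
\end{itemize}
Then $|\lambda_2|\ge\rho-o_\PP(1)$.
\end{prop}

We first treat a degenerate case.

\begin{lem}\label{lem:deg}
If $|Q-\beta I|_2\to0$ for some $\beta\ge0$, then $|\lambda_2|\ge1+\beta-o_\PP(1)$.
\end{lem}
\begin{proof}
Let $Y=Q-\beta I$, and let $\mu_i$ be the eigenvalues of $M+Y$ on $\one^\perp$. By \eqref{L2}, $\prod|\mu_i|=|\det(I+Y\uM^\top)|\to1$ in probability. Also $\frac1N\sum|\mu_i|^2\le|M+Y|_2^2\to1$. So $\frac1N\sum(|\mu_i|^2-1-\ln|\mu_i|^2)\to0$, and the empirical measure of the $\mu_i$ concentrates on the unit circle. Its moments $\frac1N\sum\mu_i^k$, $k\ge1$, tend to $0$. It therefore converges to the uniform law on the circle, and some $\mu_i$ tends to $1$.
\end{proof}

If $\nu(\mathcal X)=1$, then $Q$ is diagonal up to $o(1)$ in $|\cdot|_2$, and $w(z)=1/(z-q_1)$. Under (I), convexity of $\varphi$ and $\varphi(0)=1$ force $w(\rho)=1$ almost everywhere, so Lemma \ref{lem:deg} applies with $\beta=\rho-1$. We thus assume $\nu(\mathcal X)>1$ in case (I).

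Since $\varphi=1$ somewhere on $[1,2]$, we have $1\le\rho\le1+K$. We argue by contradiction and suppose that $\PP(|\lambda_2|\le r)$ stays bounded below, for some $r\in(r_0,\rho)$. Set $r_\infty=100(1+K)$, and define $\omega\in(0,1)$ by $\rho=r^{1-\omega}r_\infty^\omega$. We will use radii
\[
\rho<r_1<r_2<z_1<z_0<\rho+1,
\]
where $z_0$ is chosen in Lemma \ref{lem:choice}. The exponent $\omega$ does not depend on them.

\subsection{Discrete derivatives of the traces}
Fix a small $\gamma>0$. Independently of $M$, let $\cP$ be a uniform family of $\lfloor N^{1-\gamma}\rfloor$ disjoint two-element subsets of $[N]$, called \emph{switchings}. Let $\cP'$ keep each of them with probability $N^{-\gamma}$. For $S\subset\cP$, let $M_S$ be $M$ multiplied on the right by the corresponding transpositions. For a function $\phi$ of $M$ put
\[
\partial_S\phi=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\phi(M_{S'}).
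\]
Let $L(z)=\ln\det(I-A_\perp/z)=-\sum_{k\ge1}\Tr A_\perp^k/(kz^k)$ for $|z|\ge r_\infty$. Let $U$ have a column $e_x-e_y$ for each switching $\{x,y\}$, and let $\Gamma=U^\top GU$. Passing from $M$ to $M_S$ adds $\ln\det(I+\Gamma_{S,S})$ to $L$. Expanding the logarithm,
\begin{equation}\label{walks}
\partial_SL=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{\{i_1,\dots,i_k\}=S}\Gamma_{i_1i_2}\cdots\Gamma_{i_ki_1}.
\end{equation}
The inner sum runs over the closed walks that visit exactly the elements of $S$.

\begin{lem}\label{lem:ext}
Fix $\ell\ge1$. W.h.p.\ on $\{|\lambda_2|\le r\}$ the following holds. Let $\mathcal C$ be any family of $\ell$-element subsets of $\cP'$ such that each $\partial_SL$, $S\in\mathcal C$, extends analytically to $|z|>r_2$ with modulus at most $1$. Then $\Psi=(\partial_SL)_{S\in\mathcal C}$ satisfies, in Euclidean norm,
\[
\|\Psi(z)\|\le N^2\max_{|z'|=r_\infty}\|\Psi(z')\|^\omega+N^{-\ell}\qquad(|z|\ge z_1).
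\]
\end{lem}
\begin{proof}
Choose $k_*=O(\ln N)$ so that, by Cauchy's estimate, the terms $k>k_*$ of $\Psi=\sum\psi_kz^{-k}$ contribute at most $N^{-\ell}$ on $|z|\ge z_1$. Let $\Theta=(\Tr A_\perp^k/(kr^k))_{1\le k\le k_*}$. If $|\lambda_2|\le r$, then $\|\Theta\|^2\le2N^2$.

\emph{Bounded degree.} Identify $\{M_S:S\subset\cP\}$ with the cube $\{0,1\}^\cP$. In the expansion of $\ln\det(I+\Gamma_{S,S})$, the closed walks that visit at most $D$ switchings form a polynomial of degree at most $D$ on the cube. We bound the other walks on $|z|=r_\infty$. As $PU=U$, we have $|\Gamma|\le|U|^\top(r_\infty-A)^{-1}M|U|$ entrywise, and $(r_\infty-A)^{-1}M$ has row sums at most $1/99$. Given the switchings already visited, a new vertex is covered by $\cP$ with probability at most $2N^{-\gamma}$. So the walks of length $k$ that visit more than $D$ switchings have expected total weight at most $CN(2/99)^k(2N^{-\gamma})^D$. W.h.p.\ they contribute at most $N^{2-\gamma D}$, uniformly on the cube.

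Take $D$ to be a large constant. By Cauchy's estimate, $\Theta$ is then within $N^{-\ell}$, on the whole cube, of a real vector polynomial $\tilde\Theta$ of degree at most $D$. The existence of $\tilde\Theta$ does not depend on the base point of the cube. We may thus choose it as a function of $\cP$ and of the set $\{M_S\}$, given which $M$ is a uniform point of the cube.

\emph{Noise stability.} We use the following theorem \cite{HKM,DRST}. Take a real polynomial of bounded degree and a uniform point of a cube, and flip each coordinate independently with probability $\epsilon$. Then the probability that the sign changes tends to $0$ with $\epsilon$, uniformly in the polynomial and the dimension.

Apply it to $\|\tilde\Theta\|^2-4N^2$. W.h.p.\ on $\{|\lambda_2|\le r\}$, we get $\|\tilde\Theta\|\le2N$ on a fraction $1-o(1)$ of the subcube $\{M_S:S\subset\cP'\}$. Write $\langle\cdot\rangle$ for the average on this subcube. Bonami's inequality $\langle\|\tilde\Theta\|^4\rangle\le9^D\langle\|\tilde\Theta\|^2\rangle^2$ and the Paley--Zygmund inequality then give $\langle\|\tilde\Theta\|^2\rangle\le8N^2$. On any subcube where this holds, Parseval's identity gives
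\[
\Big\langle\sum_{S\subset\cP',\,|S|=\ell}\|\partial_S\tilde\Theta\|^2\Big\rangle\le4^\ell2^D\cdot8N^2 .
\]
Since $M$ is uniform in its subcube, w.h.p.\ on $\{|\lambda_2|\le r\}$ we have $\sum_S\|\partial_S\Theta\|^2\le N^3$ at $M$.

Thus $\|\psi_k\|\le N^{3/2}r^k$ for $k\le k_*$. Also $\|\psi_k\|\le r_\infty^k\max_{|z'|=r_\infty}\|\Psi(z')\|$. The geometric mean of the two bounds, with weights $1-\omega$ and $\omega$, grows like $\rho^k$. It remains to sum against $z_1^{-k}$.
\end{proof}

A \emph{ring} is a sequence of pairs $(x_i,y_i)_{i\in\mathbb Z/\ell}$ with $2\ell$ distinct vertices. It is \emph{realized} if $S=\{\{y_{i-1},x_i\}:i\in\mathbb Z/\ell\}$ is contained in $\cP'$. For this set $S$,
\begin{equation}\label{Gamma}
\Gamma_{ii'}=(e_{x_i}-e_{y_{i-1}})^\top G\,(e_{x_{i'}}-e_{y_{i'-1}}).
\end{equation}
The entry $G_{x_iy_i}$ occurs only in $\Gamma_{i,i+1}$, the entry $G_{y_ix_i}$ only in $\Gamma_{i+1,i}$, and diagonal entries of $G$ only on the diagonal of $\Gamma$. All other entries in \eqref{Gamma} join vertices of two different pairs. We call them \emph{cross entries}.

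\begin{lem}\label{lem:count}
Fix $\ell\ge3$, $0<\vartheta\le1/10$ and $\gamma<\vartheta/(2\ell)$, and put $p=2N^{-2\gamma}$. Let $\cB_1,\dots,\cB_\ell\subset[N]^2$, with $|\cB_i|=Nn_i$. Assume that each coordinate of a uniform element of $\cB_i$ has law at most $N^{-1+\vartheta}$. Assume also that $\prod_in_i\ge N^{5\vartheta}$, and that $\prod_{i\in I}n_i\ge N^{-1+5\vartheta}$ for every cyclic interval $I$. Then a set of rings of density $\phi\ge N^{-\vartheta}$ in $\prod\cB_i$, chosen independently of $\cP'$, w.h.p.\ contains $(1+o(1))\phi p^\ell\prod n_i$ realized rings.
\end{lem}
\begin{proof}
Let $\mu=p^\ell\prod n_i\ge N^{4\vartheta}$. Any $k\le2\ell$ disjoint switchings lie in $\cP'$ with probability $(1+o(1))(p/N)^k$, so the mean count is $(1+o(1))\phi\mu$. Condition on one ring being realized, and count the others. Those sharing no switching with it contribute at most $(1+o(1))\phi\mu$, and those sharing all of them contribute $O(1)$.

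For the remaining rings, fix the shared switchings and their positions, in $O(1)$ ways. A maximal run of $k$ consecutive shared switchings determines the $k-1$ pairs of a cyclic interval $I$, and one vertex in each of two more pairs. Relative to $\mu$, it multiplies the expected count by at most
\[
C(N/p)^kN^{-2+2\vartheta}\prod_{i\in I}(Nn_i)^{-1}\le CN^{-2\vartheta}.
\]
So these rings contribute $o(\phi\mu)$, and Chebyshev's inequality concludes.
\end{proof}

\subsection{Entries of the resolvent}
Let $s$ be an exponent for the subcritical radius $(\rho+r_1)/2$. In case (II), \eqref{sconv} shows that every $s>1$ close enough to $1$ will do. On $\{|\lambda_2|\le r\}$ the function $f$ has no zero in $|z|>r$, and $f(\infty)=1$. Lemma \ref{lem:res} and Harnack's inequality then bound $1/f$ in probability on $|z|=r_1$. By Lemma \ref{lem:res} again and Cauchy's formula, there is an event $\mathcal E\subset\{|\lambda_2|\le r\}$, depending only on $M$ and with probability bounded below, on which $|A^kP|_s\le Cr_1^k$ for all $k$. We work on $\mathcal E$.

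Let $G^\star_{xy}=\sup_{|z|\ge r_2}|G_{xy}(z)|$. Then $|G^\star|_s\le C$. Hence, if $v,v'$ are independent random vertices with laws at most $\Lambda/N$,
\begin{equation}\label{cross}
\PP(G^\star_{vv'}>u\mid M)\le C\Lambda^2u^{-s}/N .
\end{equation}
Fix $a_0\in(0,1/10]$ and let $k_0=\lfloor a_0\ln N/\ln(1+K)\rfloor$. Define
\[
B_0=\sum_{k\le k_0}A^kM,\qquad T_{xy}=\sum_{k>k_0}|(A^kPM)_{xy}|\,r_2^{-k-1}.
\]
There is $b\in(0,a_0/2]$, independent of $s$, such that $|T|_s\le N^{-4b}$. So at most $N^{1-2b}$ entries of $T$ exceed $N^{-2b}$. Entrywise, $G^\star\le B_0+T+N^{-1/2}$. By Lemma \ref{lem:closed}, $\E\Tr B_0\le N^{1/5}$. Therefore, w.h.p.,
\begin{equation}\label{diag}
G^\star_{xx}\le N^{-b}\quad\text{for all but $N^{1-b}$ vertices }x .
\end{equation}

Let $X=\sum_{k\le k_1}Q^kz_0^{-k-1}$, for a constant $k_1\ge1$. Each word in the expansion of $(XM)^l$ occurs in $\sum_kA^kMz_0^{-k-1}$. So if $l(k_1+1)\le k_0$, positivity gives
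\begin{equation}\label{pos}
G_{xy}(z)\ge((XM)^l)_{xy}-T_{xy}-N^{a_0-1+o(1)}\qquad(z_1\le z\le z_0).
\end{equation}
Let $N^ln_l(t)$ be the number of sequences of $l$ entries of $X$ whose product is at least $t$. Then $n_{l+l'}(tt')\ge n_l(t)n_{l'}(t')$. We call $(h,\beta)\in\mathbb R^2$ \emph{attainable} if for every $c>0$ there are $l\sim c\ln N$ and $t=e^{(\beta+o(1))l}$ with $n_l(t)\ge e^{(h+o(1))l}$. Below, the constants implicit in $O(c)$ depend only on parameters fixed before $c$.

\begin{lem}\label{lem:string}
Let $(h,\beta)$ be attainable and $c$ small enough. W.h.p.\ on $\mathcal E$ there is a set $\cB$ of $Nn$ pairs $(x,y)$, $x\ne y$, where $n=e^{(h+o(1))l}$ and $l\sim c\ln N$, with the following properties. Each vertex lies in at most $N^{O(c)}$ pairs, and for each pair:
\begin{itemize}
\item[(a)] $G_{xy}(z)\ge e^{(\beta+o(1))l}$ on $[z_1,z_0]$, and $G^\star_{xy}\le Cn^{-1/s}$;
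\item[(b)] $G^\star_{xx}$, $G^\star_{yy}$ and $G^\star_{yx}$ are at most $N^{-b}$;
\item[(c)] $|G_{xy}(z)|\le e^{-l}n^{-1/2}$ on $|z|=r_\infty$.
\end{itemize}
\end{lem}
\begin{proof}
Take $l,t$ as in the definition, and $n=e^{(h+o(1))l}\le n_l(t)/2$ with $Nn$ an integer. A \emph{string} is a walk $x_0,\dots,x_l$ of weight $\prod(XM)_{x_{i-1}x_i}\ge t$. Let $\theta$ be the common row and column sum of $X$. At most $(l+1)\theta^l/t=N^{O(c)}$ strings pass through a given vertex. Among the sequences of entries counted by $n_l(t)$, at most $l^2N^{l-1}\theta^l/t$ repeat a row or a column. Each of the others is joined into a string by $M$ with probability at least $N^{1-l}$. A transposition changes the number of strings by at most $N^{O(c)}$. By Azuma's inequality, w.h.p.\ there are at least $(2-o(1))Nn$ strings.

By Lemma \ref{lem:closed}, the expected number of strings with a repeated vertex is at most $N^{O(c)}$. We discard them. A \emph{detour} of a remaining string is a walk from $x_0$ to $x_l$, in the expansion of $A^kM$ or $(XM)^k$ for some $k\le l$, which uses no entry of $M$ in one of the columns $x_1,\dots,x_l$. Suppose it misses column $x_i$. In the product of the weights of the string and the detour, a single factor of $M$ lies in that column. Removing this factor and multiplying by $2/N$ does not decrease the expectation. Since $(XM)^{i-1}XJ(XM)^{l-i}=\theta^lJ$, the expected total weight of all detours of all strings is at most
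\[
\frac{2l\theta^l}t\sum_{k\le l}\big((1+\delta)^k+\theta^k\big)=N^{O(c)} .
\]
So w.h.p.\ all but $N^{2/3}$ strings have detours of total weight at most $N^{-1/2}$. We keep those.

Two such strings cannot have the same pair of endpoints. Indeed, the second is either a detour of the first or a rearrangement of it. In the latter case it contains a step from $x_{i-1}$ to $x_{i'}$ with $i'>i$, which shortcuts the first string. Both cases give a detour of weight at least $N^{-O(c)}$.

We now have $(2-o(1))Nn$ pairs $(x_0,x_l)$, and we discard those that violate (a)--(c). The lower bound in (a) fails for $o(Nn)$ pairs, by \eqref{pos}. The upper bound fails for at most $Nn/2$ pairs if $C$ is large. Property (b) fails for $o(Nn)$ pairs, by \eqref{diag}, the bound on $T$, and $\E\Tr((XM)^lB_0)\le N^{1/5}$ from Lemma \ref{lem:closed}. For (c), all walks in $(A^kM)_{xy}$ with $k<l-1$ are detours, so these terms contribute $O(N^{-1/2})$. The sum of the moduli of the other terms is a matrix of $|\cdot|_2$ norm at most $100^{1-l}$. Only $o(Nn)$ of its entries exceed $e^{-2l}n^{-1/2}$.
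\end{proof}

\subsection{Choice of the strings}
Case (II) requires information on the small entries of $Q$. Write $Q=B+F$, where $B$ contains the entries larger than $\eta_N$. We let $\eta_N\to0$ so slowly that $\eta_N\ge1/\ln N$ and $|B|_1\to\int q_1\,d\nu$.

\begin{lem}\label{lem:dust}
In case (II), $\frac1N\|PF\one\|_1$ and $\frac1N\|PF^\top\one\|_1$ are bounded below.
\end{lem}
\begin{proof}
By the choice of $\eta_N$, the matrix $B$ can be approximated in $|\cdot|_1$, as $N\to\infty$, by matrices with boundedly many nonzero entries per row. The same is then true of $Y=(\rho-B)^{-1}$. Also $|Y-R^+(\rho)|_\infty=O(\eta_N)$. Hence $|Y|_1\to\varphi(1)=1$. If $\frac1N\|PF\one\|_1\to0$ along a subsequence, then the row sums of $B$, and so those of $Y$, are asymptotically constant in mean. For $Y$ the constant is $1$. Apply $\sum u_i^s\ge(\sum u_i)^s$, $s<1$, to the entries larger than $\eta$ in each row of $Y$. Letting $N\to\infty$ and then $\eta\to0$ gives $\varphi(s)\ge1$, a contradiction. Columns are treated in the same way.
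\end{proof}

In particular $|F|_1$ is bounded below. Put mass $F_{xy}/N$ at the point $1\wedge\log_N(1/F_{xy})$. We may assume that these measures converge to a nonzero measure on $[0,1]$. Let $a$ be the minimum of its support.
\begin{itemize}
\item If $a<1$, a dyadic pigeonhole gives integers $i\to\infty$, with $2^i=N^{a+o(1)}$, such that at least $N2^i/i^2$ entries of $Q$ lie in $(2^{-i-1},2^{-i}]$. We call them the \emph{light entries}.
\item If $a=1$, then up to an error $o(1)$ in $|\cdot|_1$, all entries of $F$ are at most $N^{-1+o(1)}$.
\end{itemize}

\begin{lem}\label{lem:choice}
For every $\varepsilon>0$ one can choose $z_0$ and $k_1$ so that the following holds.
\begin{itemize}
\item[(1)] In case (I), and in case (II) with $a=0$, some $(h,\beta)$ with $h>0$ and $h+2\beta\ge-3\varepsilon$ is attainable.
\item[(2)] In case (II), some $(h,\beta)$ with $h<0$ and $\beta\ge(1-\varepsilon)|h|$ is attainable.
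\end{itemize}
\end{lem}
\begin{proof}
Let $\tilde w=\sum_{k\le k_1}q_kz_0^{-k-1}$ and $\Lambda(u)=\ln\int_{\tilde w>\eta}\tilde w^u\,d\nu$. As $z_0\downarrow\rho$, $k_1\to\infty$ and $\eta\to0$, $\Lambda$ increases to $\ln\varphi$ on $[0,2]$, where $\varphi(0)=\nu(\mathcal X)$. For each $u$, the pair
\[
(h,\beta)=(\Lambda(u)-u\Lambda'(u),\ \Lambda'(u))
\]
is attainable. Indeed, the law of large numbers for the tilted measure gives, for any $\epsilon>0$ and some fixed $l_0$, $n_{l_0}(e^{(\beta-\epsilon)l_0})\ge e^{(h-\epsilon)l_0}$ for $N$ large. We then use supermultiplicativity and a diagonal argument.

In case (I), by compactness we can arrange that $\Lambda(u)+\varepsilon u>0$ on $[0,2]$. Let $u$ minimize this function. If $u<2$, then $\beta\ge-\varepsilon$ and $h=\Lambda(u)+\varepsilon u>0$. If $u=2$, then $\beta\le-\varepsilon$, so $h>0$, and $h+2\beta=\Lambda(2)>-2\varepsilon$.

In case (II) take $u=1$. By convexity, $\beta$ approaches $\varphi'(1)>0$, while $h+\beta=\Lambda(1)$ approaches $0$. This gives (2), and we may assume $h+\beta\ge-\varepsilon$. Suppose $a=0$, and let $x>0$. Appending $\lfloor xl/(i\ln2)\rfloor=o(l)$ light entries shows that $(h+x,\beta-x)$ is attainable. Take $x=\beta+2\varepsilon$.
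\end{proof}

\subsection{Proof of Proposition \ref{prop:low} in case (I), and in case (II) with $a=0$}
Take $\varepsilon=\omega/4$, $a_0=1/10$, and $(h,\beta)$ from Lemma \ref{lem:choice}(1). Take $c$ small and $\cB$ from Lemma \ref{lem:string}. Fix $\ell\ge3$ with $hc\ell>1$ and $\omega c\ell>4$, and then $\gamma$ small.

By \eqref{cross}, a fraction $1-o(1)$ of $\cB^\ell$ consists of rings whose cross entries of $G^\star$ are at most $N^{-1/4}$. By Lemma \ref{lem:count} with $\vartheta=1/10$, the realized ones give a family $\mathcal C$ of sets $S$ with $(pn)^\ell/C\le|\mathcal C|\le n^\ell$.

For such a ring, $\Gamma_{i,i+1}=-G_{x_iy_i}+O(N^{-b})$, and all other entries of $\Gamma$ are $O(N^{-b})$. Since $n\to\infty$, all entries are $o(1)$ on $|z|\ge r_2$, so \eqref{walks} converges there with modulus at most $1$. Every walk in \eqref{walks} leaves each index at least once. At $z_0$, the entry $\Gamma_{i,i+1}$ is much larger than the others in its row, and therefore
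\[
|\partial_SL(z_0)|=(1+o(1))\prod_i|\Gamma_{i,i+1}(z_0)|\ge e^{(\beta+o(1))l\ell}.
\]
For $\gamma$ small, this gives $\|\Psi(z_0)\|\ge e^{-2\varepsilon l\ell}=e^{-\omega l\ell/2}$. On $|z|=r_\infty$, property (c) gives $|\partial_SL|\le C(e^{-l}n^{-1/2})^\ell$, and so $\|\Psi\|\le Ce^{-l\ell}$. Lemma \ref{lem:ext} yields
\[
e^{-\omega l\ell/2}\le CN^2e^{-\omega l\ell}+N^{-\ell},
\]
which is false since $\omega c\ell>4$ and $c<1$. \qed

\subsection{Proof of Proposition \ref{prop:low} in case (II) with $a>0$}
We now use rings that alternate many heavy strings with one small entry. The parameters are fixed in the following order. First set
\[
\vartheta=a\omega/100,\qquad j=\lceil1/(10\vartheta)\rceil,\qquad\varepsilon=\vartheta/j ,
\]
and take $(h,\beta)$ from Lemma \ref{lem:choice}(2). Take $a_0=1/10$ if $a=1$, and $a_0=\min(1/10,(1-a)/2)$ otherwise. This fixes $b$. Set $\sigma'=(\vartheta\wedge b)/(10j)$ and $\sigma=\sigma'/(3j)$. Then take $c$ small, $s\le1+c$, $\cB$ from Lemma \ref{lem:string}, and
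\[
m=\lfloor(a-10\vartheta)/(|h|c)\rfloor\ge2,\qquad\ell=j(m+1).
\]
Finally take $\gamma<\vartheta/(2\ell)$.

We will define a set $\cB'$ of $N^{1+a+o(1)}$ pairs and consider rings in $(\cB^m\times\cB')^j$. Each block of $m$ pairs from $\cB$ links $m+1$ consecutive indices of $\Gamma$, which we call a \emph{chain}. Let $k^-$ and $k^+$ be the first and last index of the $k$-th chain. Put
\[
\Phi=\sum_\pi\prod_{k=1}^j\Gamma_{k^+,\pi(k)^-},
\]
where $\pi$ runs over the $j$-cycles. A ring is \emph{good at $z$} if:
\begin{itemize}
\item its vertices satisfy \eqref{diag}, and its cross entries of $G^\star$ are at most $N^{-1+\sigma'}$;
\item $G^\star_{xy}\vee G^\star_{yx}\le N^{-a+\sigma'}$ for its pairs $(x,y)$ from $\cB'$;
\item $|\Phi(z)|\ge N^{-aj-\sigma}$.
\end{itemize}

\begin{lem}\label{lem:good}
W.h.p.\ on $\mathcal E$, after removing a vanishing fraction of $\cB$, one can choose $\cB'$ and $z\in[z_1,z_0]$ such that the good rings have density at least $N^{-\vartheta}$. Each coordinate of a uniform element of $\cB'$ has law at most $N^{-1+o(1)}$.
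\end{lem}
\begin{proof}
\emph{The case $a<1$.} Start from the $N^{1+a+o(1)}$ positions of the light entries in $QM$. Each row or column contains at most $N^{a+o(1)}$ of them. By \eqref{diag} and the $\ell^s$ bounds on $T$ and $G^\star$, all but a vanishing fraction satisfy
\[
G^\star_{xx}\vee G^\star_{yy}\le N^{-b},\qquad T_{xy}\le N^{-a-b},\qquad G^\star_{xy}\vee G^\star_{yx}\le N^{-a+2c},\qquad x\ne y .
\]
These form $\cB'$. By \eqref{pos} with $l=1$, $G_{xy}(z_0)\ge N^{-a-o(1)}$ on $\cB'$. By \eqref{cross}, most rings have small cross entries. For those, the term $\pi(k)=k+1$ of $\Phi(z_0)$ has modulus at least $N^{-aj-o(1)}$. Every other term has a factor made of cross entries only, and is $O(N^{-aj-(1-a)+j\sigma'})$. So most rings are good at $z_0$.

\emph{The case $a=1$.} The terms of $\Phi$ may now be comparable, and we must exclude cancellations. We have $|G^\star|_1\le N^{1-1/s}|G^\star|_s\le CN^c$. Let $V$ be the set of vertices that satisfy \eqref{diag} and whose row and column in $G^\star$ have sum at most $N^{C_1c}$. For $C_1\ge3$ large enough, most pairs of $\cB$ lie in $V^2$, and we keep only those. Let $\cB'=V^2$. Let $g(z)$ be $G(z)$ restricted to
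\[
\mathcal D=\{(x,y)\in V^2:\ G^\star_{xy}\le N^{-1+\sigma}\}.
\]
The complement of $\mathcal D$ has density at most $N^{-c}$.

For a matrix $Y$, let $[Y]$ be the supremum of $\frac1N|\alpha^\top Y\alpha'|$ over $\alpha,\alpha'\in[-1,1]^N$ with zero sum. We claim that $[g_1]+[g_2]$ is bounded below, where $g=\sum g_kz^{-k-1}$. Let $k\in\{1,2\}$. On $\mathcal D$ the entries of $A^kM$ are $O(N^{-1+\sigma})$, by Cauchy's estimate. The nonzero entries of $(M+B)^kM\le A^kM$ are at least $\eta_N^2$, so this matrix vanishes on $\mathcal D$. Moreover $A^kP-(M+B)^k$ has entries at most $N^{-1+o(1)}$, up to $o(1)$ in $|\cdot|_1$. It follows that $[g_k]=[A^k-(M+B)^k]+o(1)$. Thus $[g_1]=[F]+o(1)$. Also
\[
A^2-(M+B)^2=AF+FA-FPF-FJF/N ,
\]
so $[g_2]\ge[FJF/N]-C[F]-o(1)$. By Lemma \ref{lem:dust}, $[FJF/N]$ is bounded below. This proves the claim.

Pick the corresponding $\alpha,\alpha'$, and shift them by $o(1)$ so that they have zero sum on $V$. The function $\psi=\frac1N\alpha^\top g\alpha'$ is analytic and bounded by $CN^c$ on $|z|>r_2$, and its maximum on $|z|=r_\infty$ is bounded below. The two constants theorem in $\{|z|>r_2\}\setminus[z_1,z_0]$ gives a point $z\in[z_1,z_0]$ with $|\psi(z)|\ge N^{-O(c)}$.

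Now draw a uniform element of $(\cB^m\times\cB')^j$, with $M$ fixed. Then $\Phi(z)$ is a function of $2j$ row vertices and $2j$ column vertices. They are independent, with laws at most $N^{-1+O(c)}$ on $V$. Define $\Phi_g$ like $\Phi(z)$, with $g$ in place of $G$. Since $\alpha$ and $\alpha'$ are centered,
\[
\Big|\E\,\Phi_g\prod_k\alpha(x_{k^+})\,\alpha'(y_{k^--1})\Big|=(j-1)!\,\big(N|\psi(z)|/|V|^2\big)^j\ge N^{-j-O(c)} .
\]
Let $\mathcal Z$ be the event that some position $(v,v')$ occurring in $\Phi$ is outside $\mathcal D$. Fix such a position and a monomial of $\Phi_g$. If the monomial contains $g_{vv'}$, it vanishes when $(v,v')\notin\mathcal D$. Otherwise each of its $j$ factors has a vertex other than $v,v'$, which occurs in no other factor. Averaging over that vertex gives at most $N^{-1+O(c)}$, by the definition of $V$. With \eqref{cross}, we obtain $\E|\Phi_g|1_{\mathcal Z}\le N^{-j-\sigma+O(c)}$.

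Outside $\mathcal Z$ we have $\Phi(z)=\Phi_g=O(N^{-j+j\sigma})$. Hence $|\Phi(z)|\ge N^{-j-\sigma}$ with probability at least $N^{-2j\sigma}$. By \eqref{cross}, the other requirements for a good ring fail with probability at most $N^{-3j\sigma+O(c)}$. As $2j\sigma<\vartheta$, the lemma follows.
\end{proof}

Since $n^m\ge N^{-a+10\vartheta-o(1)}$, Lemma \ref{lem:count} applies. W.h.p.\ some good ring is realized. Let $S$ be its set of switchings. The steps of the walks in \eqref{walks} are of three kinds, with the following bounds on $|z|\ge r_2$:
\begin{itemize}
\item \emph{forward steps} $i\to i+1$ inside a chain, of weight at most $C/n=N^{O(c)}$;
\item \emph{idle steps} $i\to i$ or $i+1\to i$ inside a chain, of weight $O(N^{-b})$;
\item all other steps, called \emph{jumps}, of weight at most $4N^{-a+\sigma'}$.
\end{itemize}
A closed walk that visits every index has $\mathsf j\ge j$ jumps. If it has $\mathsf i$ idle steps, there are at most $C^{\mathsf i+\mathsf j}$ possibilities for it. Between two jumps it stays in one chain. There it makes at most $m$ distinct forward steps, and the number of repeated forward steps is at most the number of idle steps. Its weight is therefore at most
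\[
N^{-(10\vartheta-2\sigma')\mathsf j}\,N^{-b\mathsf i/2}.
\]
So \eqref{walks} converges on $|z|\ge r_2$, with modulus at most $1$. On $|z|=r_\infty$ the forward steps have weight at most $1$, and thus $|\partial_SL|\le CN^{-(a-\sigma')j}$.

At the point $z$ of Lemma \ref{lem:good}, the forward steps have modulus at least $1$. The product $W_k$ of their moduli along the $k$-th chain is at least $N^{a-10\vartheta-2\varepsilon}$. Hence $W=\prod_kW_k\ge N^{(a-10\vartheta)j-2\vartheta}$. The walks with $\mathsf j>j$ contribute $O(WN^{-aj-\vartheta})$. A walk with $\mathsf j=j$ visits each chain once, so those with $\mathsf j=j$ and $\mathsf i\ge1$ contribute $O(WN^{-aj+j\sigma'-b/2})$. Those with $\mathsf j=j$ and $\mathsf i=0$ cross each chain from end to end, and their sum has modulus $W|\Phi(z)|$. Altogether,
\[
|\partial_SL(z)|\ge\tfrac12WN^{-aj-\sigma}\ge N^{-11\vartheta j}.
\]
Lemma \ref{lem:ext} with $\mathcal C=\{S\}$ gives $N^{-11\vartheta j}\le CN^{2-99\vartheta j}+N^{-\ell}$. This is false, because $\vartheta j\ge1/10$ and $\ell\ge j$. The proof of Proposition \ref{prop:low} is complete. \qed

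\section{Proof of Theorems \ref{thm:exact} and \ref{thm:opt}}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $R^+_{xx}(z)\ge1/z$ and $|R^+(z)|_1=1/(z-\delta)$, we have $1\le\rb\le1+\delta$. We may assume that $\rb\to\rho\ge\delta_\infty$, and that the exponent minimizing $|R^+(\rb+1/N)|_s$ tends to $s_*\in[1,2]$. Any $r_0>\delta_\infty$ satisfies \eqref{r0}. Fatou's lemma gives
\begin{equation}\label{fatou}
\int w(r)^{s_*}d\nu\le(\rho/r)^{s_*}<1\qquad(r>\rho).
\end{equation}
By \eqref{sconv}, every $r>\rho$ is subcritical, with an exponent $s$ near $s_*$ for which $\lim|R^+(r)|_s<1$.

The expected number of cycles of length $k$ with $\prod(R^+(r)M)_{x_ix_{i+1}}\ge1$ is at most
\[
\frac{(N-k)!}{N!}\sum_{x_1,\dots,x_k\text{ distinct}}\ \prod_{i}\sum_yR^+_{x_iy}(r)^s\le|R^+(r)|_s^{sk},
\]
by Maclaurin's inequality. Long cycles are therefore negligible in $r\vee\rc$. A cycle of bounded length and weight at least $1$ has all its factors bounded below, so its marks lie in a compact subset of $\mathcal X$. Moreover $w(q,z)$, $z\ge r$, is continuous on the marks with $q_k\le r_0^k$, where $r_0<r$. Hence $r\vee\rc\to r\vee\rho_\Xi$ jointly with $\Xi_N\to\Xi$. Proposition \ref{prop:out} gives
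\[
r\vee|\lambda_2|=r\vee\rc+o_\PP(1)\qquad\text{for every }r>\rho .
\]
It remains to show $\delta\vee|\lambda_2|\ge\rho-o_\PP(1)$, and $|\lambda_2|\ge\rho-o_\PP(1)$ when $\delta\le1$.

Suppose first that $\rho>\delta_\infty$. For $\delta_\infty<z<\rho$ and $N$ large we have $|R^+(z)|_s>1$ on $[1,2]$. So \eqref{sconv} and dominated convergence give $\varphi\ge1$ on $[1,2]$, and \eqref{fatou} gives $\varphi(s_*)=1$. If $\varphi\ge1$ on $(0,1)$, we are in case (I). Otherwise convexity forces $s_*=1$, and we are in case (II). Proposition \ref{prop:low} gives $|\lambda_2|\ge\rho-o_\PP(1)$.

If $\rho=\delta_\infty$, the first claim is trivial. If in addition $\delta\le1$, then $\rho=1$. Letting $r\downarrow1$ in \eqref{fatou} and using $\nu(q_0=1)=1$ shows that $q_1=0$ almost everywhere. So $|Q|_2\to0$, and Lemma \ref{lem:deg} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
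Along a subsequence with limit $\nu$, conditions (i) and (ii) read $\int w(\rho)^2d\nu\le1$ and $w(\rho)\le1$ almost everywhere. If they hold, every $r>\rho$ is subcritical with $s=2$, and $\rho_\Xi\le\rho$. Proposition \ref{prop:out} gives $|\lambda_2|\le\rho+o_\PP(1)$. If moreover $\varphi(2)=1$, then $\varphi\ge\varphi(2)=1$ on $(0,2]$, and Proposition \ref{prop:low} gives $|\lambda_2|\to\rho$.

Conversely, suppose that (i) or (ii) fails for some limit $\nu$. Let $\rho'$ and $\rho''$ be the smallest $z\ge\rho$ such that $\int w(z)^2d\nu\le1$ and $w(z)\le1$ almost everywhere, respectively. Then $\rho'\vee\rho''>\rho$. If $\rho'\ge\rho''$, the first part gives $|\lambda_2|\to\rho'>\rho$ along the subsequence. If $\rho'<\rho''$, take $\rho'<r<r'<z<\rho''$. Then $r$ is subcritical and $\nu(w(z)>1)>0$. With positive probability, $\Xi$ has a cycle of length one with $w_c(z)>1$. By Proposition \ref{prop:out}, $\PP(|\lambda_2|>r')$ does not tend to zero.
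\end{proof}

\end{document}
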